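# The Complexity of Cartograms with Prescribed Corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cartogram of a plane graph is a straight-line drawing in which every inner face has a pre-specified area. The graph is area-universal if it has a cartogram for every choice of areas. Dobbins, Kleist, Miltzow and Rzążewski conjectured that deciding whether a cartogram exists is $\exists\mathbb R$-complete, and that deciding area-universality is $\forall\exists\mathbb R$-complete. Hardness was known only for variants in which vertices can be pinned to given points or planarity is dropped. Here we prove the first conjecture, even for the case where all areas are equal. The same construction shows that area-universality of plane graphs is $\forall\exists\mathbb R$-complete if some faces may be required to have area 1.

For area-universality without any side condition we prove $\Pi_2^p$-hardness. This falls short of the second conjecture, but appears to be the first hardness result for the problem. We also show that area-universality depends on the embedding of a planar graph, which answers a question of Kleist.

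## 1 Introduction

A cartogram redraws a map so that the area of each region shows a given quantity, such as its population, while the adjacencies between regions are kept. Regions with many corners are hard to read and to compare. Much of the theory therefore asks how few corners suffice.

In this paper the corners are part of the input. A map together with its allowed corners is a plane graph: the regions are the inner faces, and a bend in a border is a vertex of degree two. Given positive weights on the inner faces, a *cartogram* is a straight-line drawing in which the area of every inner face equals its weight. The graph is *area-universal* if it has a cartogram for all weights.

Two questions are basic in this setting. Which weighted graphs have a cartogram, and which graphs are area-universal? The corresponding decision problems are called PRESCRIBED AREA and AREA UNIVERSALITY. We show that both are hard.

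### 1.1 Related Work

For partitions of a rectangle into rectangles, area-universality is well understood. Eppstein *et al.* [5] proved that such a layout is area-universal exactly when it is one-sided. Alam *et al.* [1] used this criterion to give every planar triangulation an area-universal rectilinear dual with 8-sided polygons, which is optimal. They asked for a similar characterization when the regions are general rectilinear polygons, and they also raised the question of non-rectilinear cartograms.

The straight-line problem goes back to Ringel [10]. He studied *equiareal* graphs, which have a drawing with all inner faces of equal area, and he showed that the octahedron is not area-universal. Plane cubic graphs [14], plane 3-trees [2], 1-subdivisions [8] and large classes of quadrangulations [6] are area-universal, whereas Eulerian triangulations other than the triangle are not [8]. Kleist [9] analysed further triangulations by reducing their area equations to one univariate polynomial. She asked whether area-universality is a property of the planar graph or of its embedding.

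Dobbins *et al.* [4] began the study of the computational complexity. They proved that PRESCRIBED AREA is $\exists\mathbb R$-complete when the positions of some vertices are given as well. They also proved $\forall\exists\mathbb R$-completeness for a version of AREA UNIVERSALITY in which some areas are fixed and the faces are replaced by arbitrary triples of vertices. They conjectured that the two original problems are complete for these classes. Both are listed as open in the compendium [11, CG-Open32 and CG-Open33], and to our knowledge neither was known to be NP-hard.

### 1.2 Our Results

We prove that recognizing equiareal plane graphs is $\exists\mathbb R$-complete, which settles the conjecture on PRESCRIBED AREA. If some faces have weight 1 and the other weights are arbitrary, then deciding whether a cartogram always exists is $\forall\exists\mathbb R$-complete (Theorem 3.1). The main step is to force the shape of a polygon by face areas alone.

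We then prove that AREA UNIVERSALITY itself is $\Pi_2^p$-hard (Theorem 4.1). Unless the polynomial hierarchy collapses, neither area-universality nor its failure has short certificates. In particular, no criterion as simple as one-sidedness can exist for straight-line drawings. We do not prove $\forall\exists\mathbb R$-hardness for this unrestricted problem.

Finally, we give a planar graph on ten vertices that is area-universal in one embedding but not in another (Theorem 4.2).

## 2 Preliminaries

A *drawing* of a plane graph is a straight-line drawing, without crossings or coinciding vertices, that has the given rotation system and outer face. Weights are positive, and the outer face has no weight. We write $[PQR]$ for the signed area of a triangle, positive if it is counterclockwise. Two placements of a vertex set are *equivalent* if they differ by an affine map of determinant 1.

We use the following standard fact. A placement of a triangulated disk is a drawing if the outer cycle is a simple polygon and all inner faces have positive signed area.

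Our reductions start from two known results.

- For an integer polynomial $f$ of degree at most 4, deciding $\forall y\in\mathbb R^n\,\exists x\in\mathbb R^m: f(y,x)=0$ is $\forall\exists\mathbb R$-complete. The case $n=0$ is $\exists\mathbb R$-complete. See [3] and [12, Section 2.1].
- For a Boolean formula $\psi$ in 3-CNF, deciding $\forall y\,\exists x:\psi(y,x)$ is $\Pi_2^p$-complete [13].

### 2.1 The Octahedron and the Spring

Both reductions are built from the octahedron with one edge removed, which we denote by $O$. Its outer cycle is $A,M,B,C$ in counterclockwise order. It contains a path $A=v_0,v_1,v_2,v_3=B$, all of whose vertices are adjacent to both $M$ and $C$.

For $i=1,2,3$, let $m_i$ be the weight of $Mv_iv_{i-1}$ and $c_i$ the weight of $Cv_{i-1}v_i$. Put $w_i=m_i+c_i$ and $T=w_1+w_2+w_3$. The *bulge* of a cartogram of $O$ is $s=[AMB]$. Thus $M$ is a reflex corner if $s<0$, and $C$ is a reflex corner if $s>T$.

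As in [9], we reduce the area equations to one variable. Put $x_0=x$ and $x_i=x_{i-1}+w_i$, and define
$$Q_s(x)=m_1x_2x_3+m_2x_0x_3+m_3x_0x_1-s\,x_1x_2 .$$

**Lemma 2.1.** *Let $s\le 0$ or $s\ge T$. Up to equivalence, the cartograms of $O$ with bulge $s$ correspond bijectively to the roots of $Q_s$ in $(-T,0)$. The cartogram depends continuously on the root, the weights and $s$.*

**Proof.** Normalize a cartogram so that $M=(0,0)$ and $C=(0,2)$, and write $v_i=(x_i,y_i)$. The area conditions become
$$x_i-x_{i-1}=w_i,\qquad 2m_i=x_iy_{i-1}-x_{i-1}y_i,\qquad 2s=x_3y_0-x_0y_3 .$$
Substituting these expressions for $m_i$ and $s$ makes $Q_s(x_0)$ vanish identically. The angle at $M$ or at $C$ is at least $\pi$, so the diagonal $MC$ lies inside the quadrilateral and $x_0<0<x_3$. A unique vertical shear gives $y_0=0$, and then
$$y_1=-2m_1/x_0,\qquad y_3=-2s/x_0,\qquad y_2=(2m_3+x_2y_3)/x_3 .$$

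Conversely, take a root $x_0\in(-T,0)$ and define the $y_i$ by these formulas. The conditions for $m_1$, $m_3$ and $s$ hold. The condition for $m_2$ follows from the identity above, because $x_0x_3\neq0$. The outer cycle is simple, since the line $MC$ separates $A$ from $B$. Hence we have a cartogram. $\square$

We record two values of $Q_s$:
$$Q_s(0)=(w_1+w_2)(m_1T-sw_1),\qquad Q_s(-w_1)=(w_2+w_3)(m_1c_2-m_2c_1). \tag{1}$$
In particular, $Q_s(0)>0$ for $s<0$, and $Q_s(0)<0$ for $s>T$.

For a positive integer $z$, put $h=1/(z+2)$ and $\rho=1+2/h=2z+5$. Let $O(z)$ be $O$ with the weights
$$m_1=m_3=c_1=c_3=1,\qquad m_2=(2\rho-z)/\rho^2,\qquad c_2=2h-m_2 .$$
Since $0<m_2<h$, all weights lie in $(0,1]$, and $T=4+2h<5$.

**Lemma 2.2.** *Up to equivalence, $O(z)$ has*

*(a) no cartogram with bulge in $(-z,0]$;*

*(b) exactly one cartogram with bulge $-z$, and in it the line $MC$ bisects $AB$;*

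*(c) exactly two cartograms with bulge $7$, and they are mirror images.*

**Proof.** With $\tau=(x_0+x_3)/2$, the numbers $x_0,\dots,x_3$ are $\tau-h-2$, $\tau-h$, $\tau+h$ and $\tau+h+2$. Hence
$$Q_s=(2+m_2-s)\,\tau^2+h^2(z+s).$$
This gives (a) and (b). For $s=7$ the polynomial is even in $\tau$, positive at $\tau=0$, and negative at $x=0$. So it has two roots $\pm\tau$ in the required range. The weights are symmetric, and a reflection that exchanges $A$ and $B$ changes the sign of $\tau$. $\square$

A *spring* consists of $O$ and a mirror image of $O$, glued along the path $A,M,B$. Its outer cycle is $A,C',B,C$, and we call $A$ and $B$ its *tips*. The two copies have opposite bulges. If they are weighted as $O(z)$ and $O(z')$, then Lemma 2.2(a) shows that the bulge $s$ of the first copy satisfies
$$s\le -z\quad\text{or}\quad s\ge z' \tag{2}$$
in every cartogram. So a spring of area less than 10 can be forced to span an arbitrarily large triangle.

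A single copy of $O$ can always be bent in at least one direction. Say that its weights *allow dents at $M$* if $Q_s$ has a simple root in $(-T,0)$ for every $s<0$. Say that they *allow dents at $C$* if this holds for every $s>T$.

**Lemma 2.3.** *All weights on $O$ allow dents at $M$ or allow dents at $C$.*

**Proof.** Let $\Delta=m_1c_2-m_2c_1$. If $\Delta<0$, then by (1) the polynomial $Q_s$ changes sign on $(-w_1,0)$ for every $s<0$. Its degree is at most 2, so it has a simple root there. If $\Delta>0$, the same holds for every $s>T$.

If $\Delta=0$, then $-w_1$ is a root for every $s$. The derivative $Q_s'(-w_1)$ is an affine function of $s$ with slope $-w_2$. So this root is simple for all but one value of $s$. $\square$

## 3 Cartograms for Given Weights

Our reduction has three steps. First we fill polygons with weighted graphs that fix their shape. Next we place such polygons side by side and leave channels between them. Area can be pushed along the channels, and the amounts pushed encode real numbers. Last we subdivide the faces so that all fixed weights become 1.

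The idea of encoding a number by a vertex that a triangle confines to a line comes from Dobbins *et al.* [4]. In their reduction the surrounding vertices are pinned by the input.

### 3.1 Rigid Polygons

A drawing is *$K$-bounded* if every three vertices span a triangle of area less than $K$. A *$K$-rigid filling* of a polygon $\Pi$ is a subdivision of $\Pi$ by a weighted plane graph with two properties:

- it has a cartogram with boundary $\Pi$;
- the boundary of every $K$-bounded cartogram is equivalent to $\Pi$.

**Lemma 3.1.** *Let $\Pi=AP'BP$ be a quadrilateral with rational corners that contains the diagonal $AB$ in its interior. For every positive integer $K$ it has a $K$-rigid filling of constant size. For fixed $\Pi$, the weights are rational and have a common denominator that is polynomially bounded in $K$.*

**Proof.** We first build a *core* that has at most three possible shapes. Then we combine two cores to exclude the unwanted shapes.

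*The core.* Let $L$ be a positive integer. Take two springs with the same tips $A,B$, one above the other. From top to bottom, the common neighbors of $A$ and $B$ are $C_1,M,C_2$ in the upper spring and $C_2',M',C_1'$ in the lower one. Weight the two outer copies of $O$ as $O(7)$, and the two inner copies as $O(L)$. Add the edge $C_2C_2'$. Give each of the two new triangles weight $7-T$, where $T$ is the total weight of $O(L)$. The cycle $A,M',B,M$ then encloses weight 14.

Consider an $L$-bounded cartogram of the core with $A=(-1,0)$ and $B=(1,0)$. The height of a vertex $V$ equals $[ABV]$. By (2), $M$ has height at least 7 and $M'$ has height at most $-7$. The two heights differ by 14, so both bounds are attained. The outer copies therefore have bulge $-7$, and the inner copies have bulge 7.

The two middle triangles have equal area, so $C_2C_2'$ passes through the origin. After a horizontal shear it is vertical. By Lemma 2.2(c), each of $M$ and $M'$ now lies on one of the lines $x=\pm\kappa y$, where $\kappa$ depends only on $L$. By Lemma 2.2(b), $C_1$ lies on the same line as $M$, and $C_1'$ on the same line as $M'$. Their heights are $\pm H$, where $H$ is 7 plus the total weight of $O(7)$.

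Every choice of the two signs gives a cartogram, since the four copies of $O$ are nested non-convex quadrilaterals. If the signs agree, the boundary is equivalent to the rhombus with corners $(\pm1,0)$ and $(0,\pm H)$. Otherwise it is equivalent to this rhombus with its upper half sheared by $(x,y)\mapsto(x\pm2\kappa y,\,y)$.

*Two cores.* Choose a rational point $E$ in the interior of the diagonal $AB$ of $\Pi$, not on the line $PP'$. The edges $EP$ and $EP'$ split $\Pi$ into $\Pi_1=AP'EP$ and $\Pi_2=EP'BP$.

Normalize $\Pi_1$ so that $A=(-1,0)$ and $E=(1,0)$, and let $P$ and $P'$ have heights $a$ and $-b$. For small rational $\lambda>0$, the points $(0,\pm\lambda H)$ lie inside the triangles $AEP$ and $AP'E$. Fill the rhombus that they span with $A$ and $E$ by a core whose weights are multiplied by $\lambda$, where $L\ge K/\lambda$. Add the edges $C_1P$ and $C_1'P'$, and weight the four new triangles by their areas.

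In a $K$-bounded cartogram, the prescribed areas determine the barycentric coordinates of $P$ with respect to $A,E,C_1$, and likewise for $P'$. So the boundary is equivalent to $\Pi_1$ with $P$ moved horizontally by $0$ or $\pm2\kappa a/\lambda$. This changes $[PP'E]$ by $0$ or $\pm\kappa ab/\lambda$.

Fill $\Pi_2$ in the same way. Choose the two values of $\lambda$ so that the two values of $ab/\lambda$ differ, and use the same $L=O(K)$ for both cores. The triangle $PP'E$ is common to both halves, so its area changes by the same amount in both. This is possible only if $P$ is moved in neither.

Hence $\Pi_1$ and $\Pi_2$ are each mapped by an affine map of determinant 1. The two maps agree on the non-collinear points $P,P',E$, so they are equal. The bound on the denominators follows from the definition of $O(L)$. $\square$

**Lemma 3.2.** *Let $\Pi$ be a triangulated polygon with rational vertices, possibly with holes and with inner vertices. Join the centroid of every triangle to its three corners. Delete the inner edges of the triangulation, and fill the resulting quadrilaterals by Lemma 3.1. Weight the remaining triangles by their areas. The result is a $K$-rigid filling of $\Pi$.*

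**Proof.** Consider a $K$-bounded cartogram. Each of the three small triangles at a centroid is either a face or half of a rigid quadrilateral, so it has its original signed area. Hence every triangle of $\Pi$, together with its centroid, is mapped by one affine map of determinant 1. The maps of two adjacent triangles both agree with the map of the quadrilateral between them on three non-collinear points. So all these maps coincide. $\square$

### 3.2 Channels and Joints

We describe a *reference picture*. It consists of axis-parallel corridors of width 2, whose middle lines follow the integer grid, and of the polygons between them, which we call *bodies*. In this subsection we assume that the bodies stay in place.

The corridors are cut into faces by *joints*. A joint occupies a square, which we write as $[-1,1]^2$ in local coordinates. Its *ports* are the sides at which corridors attach. A joint has one or two movable vertices, and their reference position is $x=y=0$ in the formulas below. The *gain* at a port is the amount by which moving these vertices increases the area of the face at that port.

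- A **valve** lies in a straight part of a corridor, say a horizontal one. It has a vertex $(x,y)$ joined to the four corners of the square. The north and south triangles are faces, and they keep their areas exactly when $y=0$. The gains are $x$ in the west and $-x$ in the east.

- A **stop** is a valve for which the trapezoid $(0,0),(2,0),(2,1),(1,1)$ is added to the northern body. The position $x=0$ is now impossible, because two vertices would coincide. Small negative values of $x$ cause no crossing.

- A **crossing** has four ports and a vertex $(x,y)$ joined to the four corners. The gains in the west, east, south and north are $x$, $-x$, $y$ and $-y$.

- A **coupler** is a crossing for which the triangle $(-1,1),(-\frac12,\frac32),(-1,2)$ is added to the north-western body, and the vertex is also joined to $(-\frac12,\frac32)$. The new triangular face keeps its area exactly when $x=y$. The gains are then those of a crossing. The mirror image enforces $x=-y$.

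- A **multiplier** has four ports, and both northern bodies are extended as in a coupler. It has two adjacent vertices $U$ and $V$. The vertex $U$ is joined to $(-1,-1)$, $(-1,1)$ and $(-\frac12,\frac32)$, and $V$ is joined to the mirror images of these points. The two triangular faces force $U=(-\frac12+x,\frac12+x)$ and $V=(\frac12-y,\frac12+y)$. The quadrilateral $(-1,-1),(1,-1),V,U$ then has area $\frac94-xy$. So the gains in the west, east, south and north are $x$, $y$, $-xy$ and $xy-x-y$.

Vertices of different joints are not adjacent. By the shoelace formula, the area of a face therefore changes by the sum of the gains at its ports.

A *wire* is a directed corridor that runs straight through valves, stops, crossings and couplers. At each of these joints, opposite ports have opposite gains. So the faces along a wire keep their areas exactly when there is a number $v$ such that the gain is $v$ wherever the wire leaves a joint and $-v$ wherever it enters one. We call $v$ the *value* of the wire.

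In terms of values, the joints act as follows. A crossing imposes no condition on its two wires. A coupler, in the suitable mirror image, makes their values equal. A stop on an eastward wire excludes the value 0 and permits small positive values. At a multiplier we let the southern wire enter and the other three leave. The southern value is then the product of the western and eastern values.

A *tank* is a rectangle in which wires end. The area of the face containing it changes by the sum of the incoming values minus the sum of the outgoing values.

### 3.3 Encoding a Sentence

Let $\Phi$ be the sentence $\forall y\in\mathbb R^n\,\exists x\in\mathbb R^m: f(y,x)=0$, where $\deg f\le4$. Let $F(t,Y,X)=t^4f(Y/t,X/t)$. For positive numbers $\gamma_0,\dots,\gamma_{2n}$, consider the system
$$t\ne0,\qquad F(t,Y,X)=0,\qquad \gamma_0Y_i=(\gamma_{2i-1}-\gamma_{2i})\,t\quad(1\le i\le n). \tag{3}$$
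It is solvable exactly when $f(y,\cdot)$ has a zero for $y_i=(\gamma_{2i-1}-\gamma_{2i})/\gamma_0$. Every $y\in\mathbb R^n$ arises in this way, even if $\sum\gamma_i$ is prescribed.

Add the equations $\gamma_i-u_i=\bar\gamma$, where the $u_i$ are new variables and the constant $\bar\gamma$ is fixed below. Introduce variables for intermediate results, and produce the coefficients of $F$ by repeated doubling. We obtain polynomially many equations. Each is either a product $uv=w$, or a linear equation with at most three terms and coefficients $\pm1$.

**The network.** We turn the equations into wires.

- Every variable gets a closed wire. The wire of $t$ contains a stop.
- Every linear equation gets two tanks, joined by one wire for each term. The wire is directed into the first tank if the coefficient is $+1$, and out of it otherwise. The right-hand side of the equation will be added to the weight of the first tank and subtracted from the weight of the second.
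- Every product gets a multiplier whose four wires have their other ends in one tank. This tank keeps its area automatically, since the four gains sum to zero.
- There are $2n+1$ *input wires*, representing $u_0,\dots,u_{2n}$. They start at the top of the picture and end in a common tank.

Every wire that represents an occurrence of a variable meets the closed wire of that variable in a coupler.

Lay out this network orthogonally on a grid of polynomial size below the $x$-axis, with the input wires starting on the axis. Put a crossing wherever corridors have to cross. A *channel* is the part of a wire between consecutive crossings, couplers or ends. We give every channel a *lock*: three consecutive straight runs, horizontal, vertical and horizontal, with two valves on each run.

**The frame.** Let $\ell$ be a multiple of $2n+1$, and put $\varepsilon=1/(50\ell)$. We choose $\ell$ polynomially bounded and so large that the network fits into the triangle with corners
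$$R_0=(0,\varepsilon),\qquad R_{2n+1}=(\ell,\varepsilon),\qquad D=(\ell/2,\ \varepsilon-\ell/2).$$
The *strip* is the trapezoid $R_0,(2\varepsilon,0),(\ell-2\varepsilon,0),R_{2n+1}$. The input wires open into it. The bodies are the components of the triangle that remain after removing the strip and the network.

Place vertices $R_1,\dots,R_{2n}$ at equal distances on the top side of the strip. Join $R_i$ to both ends of a unit segment of the $x$-axis that lies between the input wires $i-1$ and $i$. The resulting triangle keeps $R_i$ at height $\varepsilon$. The vertices $R_i$ can slide to any positions in the same order without causing a crossing.

Put $\gamma_i=\frac\varepsilon2|R_iR_{i+1}|$, and let $\bar\gamma$ be the common reference value of these numbers. Then $\sum\gamma_i=1/100$. The face below $R_iR_{i+1}$ keeps its area exactly when input wire $i$ has value $\gamma_i-\bar\gamma$.

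**The graph.** Weight all faces in the strip and the network by their reference areas, with the stated changes for the tanks. Scale the picture by $2/\varepsilon$, and the weights accordingly. Let $K$ be the area of the scaled triangle plus 3.

All edges of bodies now have endpoints in $2\mathbb Z^2$ and slopes in $\{0,\pm\frac12,\pm1,\infty\}$. Cut the bodies along the lines of this grid and triangulate the pieces. Every triangle has integer corners and lies in a $2\times2$ square. Fill the bodies by Lemma 3.2. This subdivides their sides, which does no harm, because the sides of a rigid body stay straight.

Finally add a vertex $N$ adjacent to $R_0,\dots,R_{2n+1}$ and to $D$. The face between $N$ and the side $DR_{2n+1}$ gets weight 1. The $2n+1$ faces $R_iR_{i+1}N$ are *free*. Call the resulting graph $G$. Its outer face is bounded by $N$ and the subdivided side $R_0D$. To make the outer face a triangle, add one more vertex $N'$ adjacent to $R_0$, $D$ and $N$, so that the outer cycle is $N',D,N$. Give the two new faces weight $\frac14$ each.

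**Lemma 3.3.** *The sentence $\Phi$ is true if and only if $G$ has a cartogram for all weights of the free faces.*

**Proof.** We state coordinates and values in the unscaled picture.

Suppose that $\Phi$ is true, and let free weights be given. Slide the $R_i$ so that the $\gamma_i$ are proportional to these weights. Then (3) has a solution, and we may multiply $(t,Y,X)$ by any nonzero factor. So we can take $t$ positive and so small that all variables, including the intermediate ones, have absolute value at most $1/100$.

Give every wire the corresponding value. No vertex of a joint moves by more than $1/10$, and the vertex of the stop moves in the permitted direction. So no crossing arises, and all faces in the strip and the network have the right area. Draw the fillings inside the bodies.

Place $N$ so that $[R_0R_{2n+1}N]$ is the total free weight and $[DNR_{2n+1}]$ has its prescribed value. These two linear conditions have a unique solution, and $R_{2n+1}$ then lies inside the triangle $R_0DN$. Place $N'$ by its two area conditions in the same way. This is a cartogram.

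Conversely, suppose that a cartogram always exists, and let $y\in\mathbb R^n$. Choose $\gamma_0,\dots,\gamma_{2n}$ that represent $y$, and free weights proportional to them with sum 1. The outer triangle of a cartogram then has area less than $K$, so the cartogram is $K$-bounded. Hence each body is the image of its reference shape under an affine map of determinant 1.

We claim that all these maps are equal. Let $\varphi$ and $\varphi'$ be the maps of the bodies on the two banks of a channel. Let $g$ be the middle line of one run of its lock. The two triangles of a valve on this run force its vertex onto both $\varphi(g)$ and $\varphi'(g)$. The run has two valves, and their vertices are distinct, so $\varphi(g)=\varphi'(g)$.

Thus $\varphi^{-1}\varphi'$ preserves two parallel lines and a line that crosses them. In affine coordinates in which these lines are $y=0$, $y=1$ and $x=0$, it has the form $(x,y)\mapsto(\alpha x,y)$. Its determinant is 1, so $\varphi=\varphi'$. Any two bodies can be joined by a curve in the frame that avoids the strip, the tanks and the squares with four ports. Such a curve passes from body to body only across channels, which proves the claim.

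We may therefore assume that all bodies are in their reference position. By Section 3.2, the values of the closed wires satisfy all equations, and $t\ne0$. The vertices $R_i$ are collinear, so the lengths $|R_iR_{i+1}|$ are proportional to the free weights. Hence (3) is solvable for numbers $\gamma_i$ that represent $y$, and $f(y,\cdot)$ has a zero. $\square$

### 3.4 Unit Weights

Up to translation, only a bounded number of different quadrilaterals were filled by Lemma 3.1, and $K$ is polynomially bounded. So $G$ has polynomial size, and its fixed weights have a polynomially bounded common denominator. After scaling, they are polynomially bounded integers. Every face of $G$ is bounded by a cycle, so the next lemma makes all fixed weights equal to 1.

**Lemma 3.4.** *Consider an inner face with integer weight $k$ that is bounded by a cycle of length $q$. Insert $k-1$ internally disjoint paths between the ends of one of its edges $e$, each with $q^2$ inner vertices. Give the $k$ new faces weight 1. The new graph has a cartogram if and only if the old one has.*

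**Proof.** Deleting the paths proves one direction. For the other, triangulate the polygon that represents the face. Map it piecewise linearly onto a strictly convex $q$-gon with the same triangulation.

For $0<r<1$, contract the corners of the convex polygon that are not on $e$ towards the midpoint of $e$ by the factor $r$. This gives a path between the ends of $e$. These paths are nested and sweep the polygon. Their preimages have at most $q^2$ bends, and the area that they cut off grows continuously from 0 to $k$. Choose the paths that cut off $1,\dots,k-1$. $\square$

Membership in $\exists\mathbb R$ and $\forall\exists\mathbb R$ follows by quantifying over the weights and the coordinates [4]. For $n=0$ we fix the weight of the only free face to 1 before scaling. Lemmas 3.3 and 3.4 now give our main theorem.

**Theorem 3.1.** *The following hold even for plane graphs with a triangular outer face.*

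*(a) Deciding whether a plane graph has a drawing in which all inner faces have the same area is $\exists\mathbb R$-complete. In particular, PRESCRIBED AREA is $\exists\mathbb R$-complete.*

*(b) Given a plane graph and a set of inner faces, deciding whether every weight function that equals 1 on this set has a cartogram is $\forall\exists\mathbb R$-complete.*

## 4 Area-Universality

The fillings of Section 3 depend on exact weights. A reduction to AREA UNIVERSALITY must instead produce, for every true sentence, a graph that can be drawn for all weights. We achieve this by drawing the whole graph in a long and thin L-shape. Such a shape is available for all weights, and suitable weights enforce it. The arm in which a vertex lies will encode a truth value.

### 4.1 Constructing the Graph

Let $\Psi$ be the sentence $\forall y\,\exists x:\psi(y,x)$, where $\psi$ is in 3-CNF and every variable occurs in a clause.

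Our graph $G$ has special vertices called *terminals*, which will receive one of two colors. A *link* is a path of length two between terminals. A *spring between two terminals* has these terminals as its tips, and it will force their colors to differ. To tie two terminals *oppositely* we join them by a spring. To tie them *equally* we join them by two springs in series, through a new terminal.

The outer cycle of $G$ consists of two links between terminals $a$ and $b$. Every variable has a terminal, and it counts as true if the color of this terminal differs from that of $a$. Inside the outer cycle we place the following disjoint blocks side by side.

- A **clause block** for every clause. It is a cycle of four links. Inside the cycle there is a further terminal, joined by a spring to one of the four. One terminal of the cycle is tied equally to $a$. The other three are tied to the variables of the clause, equally for a positive literal and oppositely for a negative one. So the cycle is monochromatic exactly when the clause is false.

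- A **choice block** for every universal variable $y_i$. It is a cycle of four links through terminals $Z,U,Z',U'$. Inside lies a copy of $O$ whose corners $A,M,B,C$ face $Z,U,Z',U'$, respectively. The corners $M$ and $C$ are terminals. We add the edges $ZA$ and $Z'B$, and the four springs $ZM$, $Z'M$, $ZC$ and $Z'C$. We tie $Z$ equally to $a$, $U$ equally to $y_i$, and $U'$ oppositely to $y_i$.

Route the springs of the ties outside the blocks, with polynomially many crossings. Replace every crossing by a block of a third kind.

- A **crossover block** has terminals $r_1,r_2,r_3,r_4$, joined in this order by three springs. It has two more terminals $p$ and $q$, on opposite sides of this chain, and each is joined to every $r_j$ by a link. One of the two crossing springs is replaced by two springs that end at $p$ and $q$. The other is replaced by two springs that end at $r_1$ and $r_4$.

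This last block is a dual form of the exclusive-or gadget of Garey, Johnson and Tarjan [7]. The resulting plane graph $G$ is connected and has polynomial size.

### 4.2 Necessity of a Satisfying Assignment

**Lemma 4.1.** *If $G$ is area-universal, then $\Psi$ is true.*

**Proof.** Fix truth values for the variables $y_i$. Let $K$ be an integer larger than twice the number of inner faces. Weight both halves of every spring as $O(K)$. Weight the copy of $O$ in the choice block of $y_i$ as $O(K)$ if $y_i$ is true. If $y_i$ is false, do the same with the roles of $M$ and $C$ exchanged. Give all other faces weight 1. The total weight $S$ satisfies $2S<K$. Consider a cartogram.

By (2), the vertices $A,M,B$ of any spring span a triangle of area at least $K>S$. So the outer quadrilateral is not convex. By an affine map we may assume that its corners are $(0,0)$, $(1,0)$, $(\alpha,\beta)$ and $(0,1)$, with $(\alpha,\beta)$ reflex. Put $\eta=\alpha+\beta$. The quadrilateral has area $\eta/2$, and all its points satisfy $\min(x,y)\le\eta$.

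Call a vertex *red* if $x>2\eta$ and *blue* if $y>2\eta$. No vertex has both colors. We use three facts, each of which also holds with the colors exchanged.

1. No edge joins a red vertex to a blue one, since its midpoint would lie outside the quadrilateral.
2. Three vertices, none of them blue, span at most twice the total area, since they lie in $[0,1]\times[0,2\eta]$.
3. A cycle without red vertices encloses no red vertex, since it lies in the half-plane $x\le2\eta$.

By Fact 2, the vertices $A,M,B$ of a spring include a red one and a blue one. By Fact 1 these are the tips. So every terminal except possibly $b$ has a color, and springs join different colors. By Facts 1 and 3, a cycle of links whose terminals all have one color encloses no terminal of the other color.

Consider a crossover block. If $p$ and $q$ had the same color, then one of the cycles $p,r_1,q,r_3$ and $p,r_2,q,r_4$ would be monochromatic and would enclose the other color. So $p$ and $q$ differ, as do $r_1$ and $r_4$. Hence all ties are respected. The cycle of a clause block encloses a terminal whose color differs from one of its own, so it is not monochromatic. Thus the colors define an assignment that satisfies $\psi$.

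It remains to check that this assignment gives each $y_i$ the value that we fixed. Suppose that $y_i$ was fixed to be true, but $U$ has the color of $a$, say blue. Then $Z$, $U$ and $Z'$ are blue, and $M$ is red.

Consider the cycle formed by the path $Z,A,M,B,Z'$ and the two links at $U$. By Fact 1, its only red vertex is $M$. So $M$ is its unique rightmost vertex, and hence a strictly convex corner. The copy of $O$ lies outside this cycle, so its bulge is negative. By Lemma 2.2(a), the triangle $AMB$ has area at least $K>2S$. But none of $A,M,B$ is blue, which contradicts Fact 2.

If $y_i$ was fixed to be false, the same argument applies to $U'$ and $C$. $\square$

### 4.3 Sufficiency of Satisfying Assignments

We will cut a supergraph of $G$ along a path and draw the two sides in the two arms.

A *page* is a weighted plane graph whose outer cycle consists of a path, the *base*, and one more vertex, the *apex*, and which is built by the following rules.

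- **(P1)** A triangle is a page.
- **(P2)** Two pages with the same apex may be glued along the edge from the apex to an end of their bases.
- **(P3)** A page may be covered by a new apex. The new apex is joined to both ends of the base, and it is joined to the old apex by an edge or by a path of length two.
- **(P4)** A page with apex $M$ and base ends $A,B$ may be covered by a copy of $O$ whose weights allow dents at $M$. The new apex is $C$. The same is permitted with $M$ and $C$ exchanged.

A cartogram of a page is *flat* if its base is drawn as a straight segment.

**Lemma 4.2.** *Every page has a flat cartogram. It can be chosen to depend continuously on the weights in a neighborhood of the given ones.*

**Proof.** By an affine map, a flat cartogram can be placed in any triangle of the right area. We use induction. For (P2), divide the base in the ratio of the two total weights. For (P3), the three required areas determine the position of the old apex inside the new triangle. A subdivision vertex goes to the midpoint between the two apexes.

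For (P4), let $-s$ be the total weight of the inner page. Lemma 2.1 gives a cartogram of $O$ with bulge $s$, and we draw the inner page in the triangle $AMB$. A simple root of $Q_s$ persists and moves continuously when the weights change slightly. $\square$

The two sides of a cut will in general need different spacings of the vertices on their common base. The next lemma shows that this does not matter.

**Lemma 4.3.** *A weighted graph that consists of two pages glued along their entire bases has a cartogram.*

**Proof.** Let $p_0,\dots,p_k$ be the common base, with the first page on its right. Let $w$ be the vector of weights, and let $\mathcal B$ be a small closed ball around $w$. For $w'\in\mathcal B$, take the flat cartograms of Lemma 4.2 in the following position:

- the first has apex $(1,0)$ and $p_i=(0,y_i)$, where $0=y_0<\dots<y_k$;
- the second has apex $(0,1)$ and $p_i=(x_i,0)$, where $0=x_0<\dots<x_k$.

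For $\delta>0$, place $p_i$ at $(\delta x_i,\delta y_i)$. Move every other vertex $(x,y)$ of the first page to $(x/\delta,\delta y)$, and every other vertex of the second page to $(\delta x,y/\delta)$.

The new placement of the first page is equivalent to its flat cartogram with $p_i$ moved to $(\delta^2x_i,y_i)$. For small $\delta$ it is therefore a drawing whose face areas differ from $w'$ by $O(\delta^2)$, uniformly on $\mathcal B$. The same holds for the second page. The base is increasing in both coordinates, the first page lies to its right, and the second page lies above it. So together they form a drawing.

Let $\mathcal A(w')$ be the vector of face areas of this drawing. For small $\delta$, the continuous map $w'\mapsto w+w'-\mathcal A(w')$ sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point, and there $\mathcal A(w')=w$. $\square$

A spring is cut into two pages by its *middle path* $C,v_2,M,v_2',C'$. The side with apex $B$ is a fan of triangles. The side with apex $A$ is glued from two pages of type (P3), whose old apexes are $v_1$ and $v_1'$.

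**Lemma 4.4.** *If $\Psi$ is true, then $G$ is area-universal.*

**Proof.** Let weights be given. Set $y_i$ to false if the copy of $O$ in its choice block allows dents at $M$. Otherwise set $y_i$ to true. In that case the copy allows dents at $C$, by Lemma 2.3. Extend these values to a satisfying assignment. Color the terminals accordingly, so that every spring joins different colors and $b$ differs from $a$.

*Two trees.* Let $\Gamma$ be the plane multigraph on the terminals that has an edge for every link, an edge for every spring, and an edge $MC$ for every choice block.

The graph $\Gamma$ has no monochromatic cycle. Indeed, such a cycle contains no spring, so it is the outer cycle or a cycle of links within one block. These cycles contain both colors: $a$ differs from $b$, every clause is satisfied, $U$ differs from $U'$, and $p$ differs from $q$.

We now add links until each color class induces a tree. Contract the monochromatic components. The result is connected and properly 2-colored. If it has more than two vertices, then some vertex has two consecutive edges that lead to different neighbors. These neighbors have the same color and lie on a common inner face. So we can join the two components by a new link in this face. This step never divides the triangles $ZMC$ and $Z'MC$ of a choice block, since each of them meets only two components.

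Every terminal has a neighbor of the other color, so $\Gamma$ is now 2-connected. Every face is thus bounded by a cycle, and this cycle contains both colors. The bichromatic edges form a minimal edge cut. Hence their duals form a simple cycle that passes through all faces.

*The cut.* Put a new vertex into every inner face of $\Gamma$, and join it to all terminals on this face. For the faces $ZMC$ and $Z'MC$ we use the existing vertices $A$ and $B$. Every inner edge of $\Gamma$ is now enclosed by a 4-cycle formed by its two ends and two face vertices.

If the edge is bichromatic, we connect these two face vertices by adding two edges. The connection runs through the midpoint of the link, or along the middle path of the spring. We also join the midpoint of each outer link to the vertex of the adjacent inner face.

This gives a supergraph $H$ of $G$ with the same outer cycle. The connections form a path $\Pi$ between the two outer midpoints, and $\Pi$ separates the two trees. Distribute the weight of every face of $G$ over the faces of $H$ that it contains, giving each a positive share.

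*The two sides are pages.* Root the trees at $a$ and $b$. Consider first the choice block of a false variable $y_i$. The cycle $Z,U,Z',C$ of $\Gamma$ encloses $M$, and $C$ is its only terminal with the color of $M$. So $C$ is the parent of $M$. Symmetrically, $M$ is the parent of $C$ if $y_i$ is true. In both cases the weights allow dents at the child.

For a terminal $F$, let $u$ and $v$ be the face vertices beside its parent edge. If $F$ is a root, let $u$ and $v$ be the ends of $\Pi$. Let $H_F$ be the part of $H$ bounded by $Fu$, $Fv$ and the subpath of $\Pi$ from $u$ to $v$. We show by induction from the leaves that $H_F$ is a page with apex $F$.

The edges from $F$ to its face vertices divide $H_F$ into sectors. There is one sector for each inner edge of $\Gamma$ at $F$ other than the parent edge. At a root there are also two triangles at the ends of $\Pi$. Each sector is a page:

- the sector of a bichromatic link consists of two triangles;
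- the sector of a spring consists of two triangles and one side of the spring;
- the sector of a link to a child $F'$ arises from $H_{F'}$ by (P3);
- the sector of a copy of $O$ leading to a child $F'$ arises from $H_{F'}$ by (P4).

So $H_F$ is a page by (P2). In particular, $H$ consists of the pages $H_a$ and $H_b$ glued along $\Pi$. Lemma 4.3 gives a cartogram of $H$, and it contains a cartogram of $G$. $\square$

By Lemmas 4.1 and 4.4, $G$ is area-universal exactly when $\Psi$ is true.

**Theorem 4.1.** *AREA UNIVERSALITY is $\Pi_2^p$-hard, even for connected plane graphs whose outer face is a 4-cycle. In particular, it is both NP-hard and coNP-hard.*

### 4.4 Dependence on the Embedding

Take a spring and add a vertex $D$ adjacent to $A$, $C$ and $B$. This graph has ten vertices.

If its outer cycle is $A,C',B,D$, then the middle path, extended by the edge $CD$, cuts it into two pages for all weights. By Lemma 4.3 this plane graph is area-universal.

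Now take the triangle $ACD$ as the outer face. Weight both halves of the spring as $O(15)$, and give the other two inner faces weight 1. The outer triangle of a cartogram would have area less than 12. By (2) it would contain a triangle of area at least 15, which is impossible.

**Theorem 4.2.** *There is a planar graph on ten vertices with one embedding that is area-universal and another that is not.*

## 5 Conclusion and Open Problems

We showed that deciding whether a map with given corners has a cartogram is $\exists\mathbb R$-complete, even for equal weights. Area-universality of plane graphs is $\forall\exists\mathbb R$-complete when some weights are fixed to 1, and it is $\Pi_2^p$-hard when none are fixed.

The main open problem is whether the fixed weights can be removed from Theorem 3.1(b), which would prove the second conjecture of Dobbins *et al.* [4]. Our rigid fillings lie on the boundary of realizability, so an arbitrarily small change of their weights can destroy all cartograms. A full proof along these lines would need a second way to draw the graph that becomes available whenever the weights deviate.

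Both reductions use non-triangular faces, and Section 4 also needs a non-triangular outer face. For triangulations, the complexity of both problems remains open, and so does the dependence on the embedding.

Finally, our gadgets rely on edges of arbitrary slopes. The question of Alam *et al.* [1] about a characterization of area-universal *rectilinear* layouts is therefore not answered here. Our results suggest that a hardness proof is a possible answer there as well.
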